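\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsfonts}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\T}{{\cal T}}
\title{\bf Cosmological quantum tunneling beyond WKB and sharp holographic bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
The rate for a closed universe to tunnel into de Sitter space is known to be governed, semiclassically, by the horizon entropy $S$. We turn this relation into exact inequalities for the Wheeler-DeWitt equation of a closed Friedmann-Robertson-Walker universe, valid in every dimension $n\geq3$ and for every positive cosmological constant. With Laplacian ordering, the rate $\T_0$ of the empty universe is strictly decreasing in $S$ and obeys
$$\frac{1}{1+e^{S}}\leq\T_0\leq\frac{2(n-2)}{n-1}\,\frac{1}{1+e^{S}},$$
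where both constants are optimal. Thus $-\ln\T_0$ never differs from the holographic entropy by more than one bit. This follows from sharp bounds on the exact transmission probability in the presence of a massless scalar field of arbitrary momentum. Explicit two-sided bounds are also obtained for a range of other factor orderings.
\end{abstract}
Pacs: 98.80.Qc
\newpage

\section{Introduction}

The idea that the universe began with a tunneling event is one of the oldest in quantum cosmology \cite{Vil,Linde}. In a closed universe with a positive cosmological constant, the spatial curvature sets up a barrier between zero size and the expanding de Sitter phase. The WKB penetration factor of this barrier is $e^{-S}$, where $S$ is the Gibbons-Hawking entropy of the horizon \cite{GH} (see, for example, \cite{JCM}). A dynamical quantity is thereby tied to an area. One would like to know whether this tie depends on the number of dimensions, and whether it survives beyond the semiclassical approximation.

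Darabi and Jalalzadeh \cite{DJ} treated the $n$-dimensional problem in the WKB approximation. For $n=4$ they obtained the rate $[1+\exp(-8\pi S)]^{-1}$, and concluded that tunneling favors a large entropy. As we explain in section 3, the standard normalization of the action and the standard sign in Kemble's formula \cite{Kemble} change this estimate to $[1+e^S]^{-1}$, in any dimension. Even so corrected, it comes with no control of the error.

Several results go beyond the leading exponential. In four dimensions the Wheeler-DeWitt equation is solved by Airy functions for a special ordering \cite{Vil}, and by series for general orderings \cite{Wilt}. Salasnich has computed a Gaussian prefactor in a gauge-fixed path integral \cite{Sal}, and Jalalzadeh has found the large-$S$ outgoing flux in the presence of Casimir energy \cite{Jal}. Honda et al.\ have analyzed the saddles and resurgence of the Lorentzian path integral for $n=3,4,5$ and for large $n$ \cite{Honda}. With a massless scalar field the problem becomes one of ordinary scattering, which has been studied in four dimensions in connection with third quantization \cite{HM,Camp}. For general one-dimensional barriers, Boonserm and Visser have proved WKB-like lower bounds on transmission; these contain further terms besides the barrier integral and are not expected to be optimal \cite{BV}. We know of no earlier two-sided bound on the exact cosmological rate in terms of $S$ that holds for all $S$ and all $n$.

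The question is therefore how far the exact rate can depart from the entropy formula. We answer it by continuing the exact reflection probability to complex values of the entropy. The main results are the sharp bounds (\ref{main}) and (\ref{empty}), the strict decrease of these rates with $S$, and the bounds (\ref{order}) for other orderings, including that of \cite{DJ}. We work in minisuperspace with the tunneling boundary condition, and make no other approximation.

\section{The model}

We take a closed Friedmann-Robertson-Walker (FRW) universe of dimension $n\geq3$,
\begin{equation}
ds^2=-dt^2+a^2(t)\,d\Omega^2_{n-1},
\end{equation}
with a cosmological constant $\Lambda>0$ and a homogeneous massless scalar field $\phi$. The scalar field supplies an incident flux at $a=0$, so that the tunneling rate can be defined as a true probability. The empty universe is the case of zero scalar momentum. In units $\hbar=c=1$ the action is
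\begin{equation}
I=\int d^nx\sqrt{-g}\left[\frac{{\cal R}-2\Lambda}{16\pi G}-\frac12(\partial\phi)^2\right].
\end{equation}
Let $\Omega_d=2\pi^{(d+1)/2}/\Gamma(\frac{d+1}{2})$ be the volume of the unit $d$-sphere. Dropping a total derivative, we find the Lagrangian
\begin{equation}
{\cal L}=-\lambda a^{n-3}\left[\dot a^2-1+\frac{a^2}{a_0^2}\right]+\frac12\Omega_{n-1}a^{n-1}\dot\phi^2,
\end{equation}
where
\begin{equation}
\lambda=\frac{(n-1)(n-2)\Omega_{n-1}}{16\pi G},\qquad a_0^2=\frac{(n-1)(n-2)}{2\Lambda}.
\end{equation}
The momentum of the scale factor is $\Pi_a=-2\lambda a^{n-3}\dot a$, and the momentum $\Pi_\phi$ is conserved. The Hamiltonian constraint reads
\begin{equation}\label{constraint}
\Pi_a^2+4\lambda^2a^{2n-6}\left(1-\frac{a^2}{a_0^2}\right)-\frac{k^2}{a^2}=0,\qquad k^2=\frac{2\lambda\Pi_\phi^2}{\Omega_{n-1}}.
\end{equation}

\section{Classical Cosmology}

Equation (\ref{constraint}) is the Friedmann equation
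\begin{equation}
\dot a^2=\frac{a^2}{a_0^2}-1+\frac{k^2}{4\lambda^2a^{2n-4}}.
\end{equation}
For $k=0$ its solution is de Sitter space, $a=a_0\cosh(t/a_0)$, and the forbidden region $a<a_0$ is crossed by the instanton $a_0\sin(\tau/a_0)$. For small $k\neq0$ a second allowed region appears next to $a=0$. It describes a small universe that leaves the singularity and recollapses, unless it tunnels. For every $k$, a solution that expands without limit approaches de Sitter space of radius $a_0$, whose entropy is
\begin{equation}\label{entropy}
S=\frac{\Omega_{n-2}\,a_0^{n-2}}{4G}.
\end{equation}
The barrier integral of the empty universe is
\begin{equation}\label{barrier}
2\int_0^{a_0}|\Pi_a|\,da=4\lambda a_0^{n-2}\int_0^1q^{n-3}\sqrt{1-q^2}\,dq
=\lambda a_0^{n-2}\frac{\sqrt\pi\,\Gamma(\frac n2-1)}{\Gamma(\frac{n+1}2)}=S .
\end{equation}
This is the familiar relation between instanton action and entropy \cite{GH}, and it holds for every $n$. Kemble's approximation to the rate is then $[1+e^S]^{-1}$. In \cite{DJ} the constant $\lambda$ is larger by a factor $8\pi$, and the barrier integral enters with the opposite sign, which makes the rate tend to one for an infinitely wide barrier.

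\section{Quantum Cosmology}

For a state of definite $\Pi_\phi$, the Wheeler-DeWitt equation with ordering parameter $p$ is
\begin{equation}
\frac1{a^p}\frac{d}{da}\left(a^p\frac{d\psi}{da}\right)+\left[\frac{k^2}{a^2}-4\lambda^2a^{2n-6}\left(1-\frac{a^2}{a_0^2}\right)\right]\psi=0 .
\end{equation}
The Laplacian ordering on the $(a,\phi)$ minisuperspace is $p=1$ \cite{HP}, while \cite{DJ} uses $p=0$. We put
\begin{equation}
\psi=a^{(1-p)/2}w,\qquad y=\frac{2\lambda a^{n-2}}{n-2}=\sqrt E\,e^x,\qquad E=y_0^{2/(n-1)},
\end{equation}
where $y_0$ is the value of $y$ at $a_0$. With a prime for $d/dx$, we obtain
\begin{equation}\label{ode}
w''=(\nu^2+P)\,w,\qquad P=Ee^{2x}-e^{2\mu x},
\end{equation}
where
\begin{equation}
\mu=\frac{n-1}{n-2},\qquad \nu^2=\frac{(p-1)^2/4-k^2}{(n-2)^2}.
\end{equation}
We shall treat three cases: $\nu=i\kappa$ with $\kappa>0$, $\nu=0$, and $0<\nu<\mu/2$. For $p=1$ the first two cover every value of the scalar momentum, with $\kappa=|k|/(n-2)$.

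Two angles will appear throughout,
\begin{equation}
\beta=\frac{\pi}{2\mu},\qquad \theta=\pi-2\beta=\frac{\pi}{n-1}.
\end{equation}
Since $1<\mu\leq2$, they satisfy $0<\theta\leq\pi/2\leq2\beta<\pi$. Writing $P=y^2Q$ with $Q=1-(y/y_0)^{2\mu-2}$, we can express (\ref{barrier}) as
\begin{equation}\label{SE}
S=2\int_0^{y_0}\sqrt Q\,dy=C\,E^{\pi/(2\theta)},\qquad C=2\int_0^1\sqrt{1-s^{2\mu-2}}\,ds .
\end{equation}
We allow $E$ and $x=u+i\sigma$ to be complex. All solutions of (\ref{ode}) are entire in $x$.

\paragraph{Solutions.}
Near $a=0$ we use
\begin{equation}
\varphi_\pm=e^{\pm\nu x}\sum_{j,l\geq0}d^\pm_{jl}\,(Ee^{2x})^je^{2\mu lx},\qquad d^\pm_{00}=1 .
\end{equation}
The coefficients obey $N(N\pm2\nu)d^\pm_{jl}=d^\pm_{j-1,l}-d^\pm_{j,l-1}$ with $N=2j+2\mu l$. Because $|\re\nu|<1$, the recursion is solvable, and the series converge for all $x$ and $E$. The Wronskian is $W[\varphi_-,\varphi_+]=2\nu$.

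At large $a$ we use the Liouville-Green theorem with error bounds (\cite{Olver}, Chapter 6, Theorem 11.1). Suppose that $P\neq0$ and that $\re\int\sqrt P\,dx$ is nondecreasing along a path from $x$ to infinity. The theorem gives a solution
\begin{equation}\label{LG}
w=P^{-1/4}\exp\left(-\int^x\sqrt P\,dx\right)(1+\epsilon),\qquad |\epsilon|,\ |P^{-1/2}\epsilon'|\leq e^{\cal V}-1,
\end{equation}
where
\begin{equation}
{\cal V}=\int_x^\infty\left|P^{-1/4}(P^{-1/4})''-\nu^2P^{-1/2}\right||dx| .
\end{equation}
From now on $w$ denotes this solution with $\sqrt P\simeq-ie^{\mu x}$. As for a Hankel function of argument $e^{\mu x}/\mu$, we have $\epsilon\to0$ as $u\to+\infty$ throughout $-2\beta<\sigma<4\beta$. Hence $w$ decays for $0<\sigma<2\beta$ and grows for $-2\beta<\sigma<0$. The construction is locally uniform in the parameters, so $w$ can be normalized to be locally holomorphic in $E$ and continuous in $\nu$.

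For real $E$ and $x$, the solution $w$ is a pure outgoing wave at large $a$, with constant current $J=\im(\bar ww')>0$. Up to a complex conjugation, which does not affect the rates, it is the tunneling wave function. For $\nu\neq0$ we write
\begin{equation}
w=A\varphi_-+B\varphi_+,\qquad R(E)=A/B .
\end{equation}
The ratio $R$ is independent of the normalization and is meromorphic in the whole $E$ plane.

\paragraph{The rates.}
For $\nu=i\kappa$, the wave $B\varphi_+$ is incident on the barrier and $A\varphi_-$ is reflected. The transmission probability is
\begin{equation}
\T=\frac{J}{\kappa|B|^2}=1-|R|^2 .
\end{equation}
It vanishes linearly as $\kappa\to0$, as is usual at a threshold. Indeed $2i\kappa B=W[\varphi_-,w]$ is continuous in $\kappa$, and at $\kappa=0$ this Wronskian equals $w'(-\infty)$. We define the rate for $\nu=0$ by removing the threshold factor,
\begin{equation}\label{T0}
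\T_0=\lim_{\kappa\to0}\frac{\T}{2\pi\kappa}=\frac{2}{\pi}\,\frac{J}{|w'(-\infty)|^2}.
\end{equation}
This is the outgoing flux for a fixed amplitude of the dominant mode at $a=0$. We shall see that the constant in (\ref{T0}) is the one for which $\T_0$ agrees with the WKB factor $e^{-S}$ at large $S$.

For real $\nu>0$ there is no incident wave, and $J=2\nu\im(\bar AB)$. The flux can be referred to $|A|^2$ or to $|B|^2$, but either ratio depends on the unit chosen for $a$. Their geometric mean does not, and we take as the rate
\begin{equation}
{\cal P}=\frac{J}{2\nu|A||B|}\leq1 .
\end{equation}
For given $n$ and $\nu$, each rate is a function of $S$ alone.

\paragraph{Large entropy.}
The only semiclassical input we need is the limit $E\to+\infty$. Start the phase integral in (\ref{LG}) at the turning point $y_0$, so that $J=1$. There are no zeros of $P$ in $0<\sigma\leq\beta$. On the line $\sigma=\beta$ we have $P=e^{2i\beta}|y|^2+e^{2\mu u}$, and therefore
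$$\re\sqrt P>0,\qquad |P|\geq(|y|^2+e^{2\mu u})\cos\beta,\qquad |P'|,\,|P''|\leq\frac{4\mu^2|P|}{\cos\beta}.$$
So (\ref{LG}) holds on the whole line, with ${\cal V}\leq{\rm const}/|y|$ uniformly in $E$. At fixed $y$ the exponent is
$$\frac S2-\int_0^y\sqrt Q\,dy=\frac S2-y+o(1).$$
The functions $e^{-S/2}w$ are thus bounded on compact parts of the ray $\arg y=\beta$, and they solve equations that converge to $w''=(\nu^2+y^2)w$. Any limit of a subsequence solves this Bessel equation and equals $y^{-1/2}e^{-y}[1+O(1/|y|)]$. These properties determine the limit, so
\begin{equation}
e^{-S/2}w\longrightarrow\sqrt{2/\pi}\;K_\nu(y),
\end{equation}
together with the first derivative. At fixed $y$, the functions $E^{\pm\nu/2}\varphi_\pm$ tend to the Bessel solutions that behave as $y^{\pm\nu}$ at the origin. Taking Wronskians gives
$$e^{-S/2}E^{\nu/2}A\to\frac{2^\nu\Gamma(\nu)}{\sqrt{2\pi}},\qquad e^{-S/2}E^{-\nu/2}B\to\frac{2^{-\nu}\Gamma(-\nu)}{\sqrt{2\pi}},$$
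and $e^{-S/2}w'(-\infty)\to-\sqrt{2/\pi}$ when $\nu=0$. By the reflection formula for $\Gamma$,
\begin{equation}\label{asym}
e^S\T\to2\sinh\pi\kappa,\qquad e^S\T_0\to1,\qquad e^S{\cal P}\to\sin\pi\nu\qquad(S\to\infty).
\end{equation}

\section{Complex entropy}

By (\ref{SE}), the half plane $\re S\geq0$ corresponds to the sector $|\arg E|\leq\theta$. In this section we collect three facts that control the wave function there. The tools are classical. Shifting $x$ by an imaginary constant is the rotation used by Sibuya \cite{Sibuya} and in the ODE/IM correspondence, where $A$ and $B$ appear as spectral determinants of an anharmonic oscillator \cite{ODEIM}. The current identity is that of Weyl-Titchmarsh theory, and the function theory can be found in \cite{Garnett}.

\paragraph{The Wronskian.}
For a function of $E$ write $f^*(E)=\overline{f(\bar E)}$, and let $w^*(x;E)=\overline{w(\bar x;\bar E)}$. Since $\nu^2$ is real, $w^*$ also solves (\ref{ode}). It decays in the strip $-2\beta<\sigma<0$, where $w$ grows, so $W[w,w^*]\neq0$. We have $\varphi_\pm^*=\varphi_\mp$ for imaginary $\nu$, and $\varphi_\pm^*=\varphi_\pm$ for real $\nu$. Hence, for every complex $E$,
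\begin{equation}\label{wr}
AA^*\neq BB^*\quad(\nu=i\kappa),\qquad AB^*\neq BA^*\quad(\nu>0).
\end{equation}

\paragraph{The current.}
Let $j_\sigma$ be the limit of $\im(\bar ww')$ as $u\to-\infty$ along the line $\im x=\sigma$. The series for $\varphi_\pm$ give
\begin{equation}\label{j}
j_\sigma=\begin{cases}\kappa\left(|B|^2e^{-2\kappa\sigma}-|A|^2e^{2\kappa\sigma}\right),&\nu=i\kappa,\\[2pt]
2\nu\im\left(\bar AB\,e^{2i\nu\sigma}\right),&0<\nu<1.\end{cases}
\end{equation}
Along the line, the derivative of $\im(\bar ww')$ is $|w|^2\im P$. For $0<\sigma<2\beta$ the current vanishes at $u=+\infty$, so
\begin{equation}
j_\sigma=\int_{-\infty}^\infty\left[e^{2\mu u}\sin2\mu\sigma-|E|e^{2u}\sin(\arg E+2\sigma)\right]|w|^2du .
\end{equation}
Either term can be removed by a choice of $\sigma$. The first vanishes for $\sigma=\beta$, which gives
\begin{equation}\label{I}
j_\beta\leq0\qquad\text{for}\quad\theta-\pi\leq\arg E\leq\theta .
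\end{equation}
Equality holds exactly on the boundary of this half plane. The second term vanishes for $\sigma=-\frac12\arg E$, which gives
\begin{equation}\label{II}
j_{-\frac12\arg E}\geq0\qquad\text{for}\quad\theta-\pi\leq\arg E\leq0 .
\end{equation}
Here $0\leq\sigma\leq\beta$, and the case $\arg E=0$ follows from $j_0=J>0$.

\paragraph{A half-plane principle.}
Suppose that $b(S)$ is holomorphic for $\re S>0$ and continuous for $\re S\geq0$, and that
\begin{itemize}
\item[(a)] $0<|b|\leq1$ for $\re S\geq0$;
\item[(b)] $|b|\geq b_0>0$ on the imaginary axis;
\item[(c)] $S^{-1}\ln|b(S)|\to-1$ as $S\to+\infty$ along the real axis.
\end{itemize}
The function $-\ln|b|$ is nonnegative, harmonic, and continuous up to the boundary. By the Herglotz representation it is a multiple of $\re S$ plus the Poisson integral of its boundary values. By (a) and (b) that integral lies between $0$ and $-\ln b_0$, and by (c) the multiple is one. Therefore
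\begin{equation}\label{PL1}
b_0\,e^{-\re S}\leq|b(S)|\leq e^{-\re S}.
\end{equation}
Now let $F$ be holomorphic and continuous in the same sense, with $Fb$ bounded and with $|F|\leq1$ on the imaginary axis. Then $Fe^{-S}$ is bounded by (\ref{PL1}), and the Phragm\'en-Lindel\"of principle gives
\begin{equation}\label{PL2}
|F(S)|\leq e^{\re S}.
\end{equation}

\section{Holographic bounds and tunneling rate}

According to the holographic principle of 't Hooft and Susskind \cite{Holo}, the information in a region is limited by a quarter of its boundary area in Planck units. For de Sitter space this limit is the entropy (\ref{entropy}). In \cite{DJ} the link between this limit and the tunneling rate was drawn for $n=4$ and at the WKB level. We now show that the same area controls the exact rate in every dimension.

\paragraph{The transmission probability.}
Let $\nu=i\kappa$, and define
\begin{equation}
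c_1=\pi\kappa,\qquad c_2=4\kappa\beta=\frac{2(n-2)}{n-1}\,\pi\kappa,\qquad X=RR^* .
\end{equation}
The meromorphic function $X$ continues the reflection probability $1-\T$ to complex $E$. By (\ref{wr}) it never takes the value $1$. From (\ref{j}), (\ref{I}) and (\ref{II}) we have
\begin{align}
|R|&\geq e^{-2\kappa\beta}&&(\theta-\pi\leq\arg E\leq\theta),\label{R1}\\
|R|&\leq e^{\kappa\arg E}&&(\theta-\pi\leq\arg E\leq0),\label{R2}
\end{align}
with equality in (\ref{R1}) on the boundary of its half plane. Apply (\ref{R1}) at both $E$ and $\bar E$ in the sector $|\arg E|\leq\theta$. On the edges of the sector, use also the equality at $\arg E=\theta$ and (\ref{R2}) at $\arg E=-\theta$. Since $2\beta+\theta=\pi$, we obtain
\begin{equation}\label{X}
|X|\geq e^{-c_2}\quad(\re S\geq0),\qquad |X|\leq e^{-c_1}\quad(\re S=0),\qquad X|_{S=0}=e^{-c_2}.
\end{equation}
For $c>0$ introduce the entire function of $E$
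\begin{equation}\label{Y}
Y_c=\frac{2\sinh c}{1-X}-e^c=\frac{e^cX-e^{-c}}{1-X}.
\end{equation}
The identity
$$|e^cX-e^{-c}|^2-|1-X|^2=(e^{2c}-1)\left(|X|^2-e^{-2c}\right)$$
shows that $|Y_c|-1$ has the sign of $|X|-e^{-c}$.

Take $b=1/Y_{c_2}$. Condition (a) follows from the first inequality in (\ref{X}). Condition (b) follows from the second, which keeps $X$ away from $1$, and (c) follows from (\ref{asym}). For real $S$ we have $e^{-c_2}\leq X<1$, so $Y_{c_2}$ is positive, and (\ref{PL1}) gives $Y_{c_2}\geq e^S$.

Next take $F=Y_{c_1}$. It is an affine function of $Y_{c_2}$, so $Fb$ is bounded. By (\ref{X}), $|F|\leq1$ on the imaginary axis, and (\ref{PL2}) gives $Y_{c_1}\leq e^S$ for real $S$.

Since $\T=2\sinh c/(Y_c+e^c)$ for any $c>0$, we arrive at the main result. {\it For every $n\geq3$, $\kappa>0$ and $S\geq0$,}
\begin{equation}\label{main}
\boxed{\ \frac{2\sinh c_1}{e^S+e^{c_1}}\ \leq\ \T\ \leq\ \frac{2\sinh c_2}{e^S+e^{c_2}}\ }
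\end{equation}
The expression $2\sinh c/(e^S+e^c)$ increases with $c$. The upper bound is attained at $S=0$, so $c_2$ cannot be lowered. The ratio of $\T$ to the lower bound tends to one as $S\to\infty$ by (\ref{asym}), so $c_1$ cannot be raised.

For $n=3$ we have $c_1=c_2$, and (\ref{main}) reduces to the classical exact formula for the inverted Morse barrier. For $n>3$ both inequalities are strict when $S>0$. Otherwise the maximum principle would give $Y_{c_1}\equiv e^S$ or $Y_{c_2}\equiv e^S$, contradicting the value at $S=0$ or the limit (\ref{asym}), respectively.

\paragraph{Decrease with the entropy.}
Write $Y=Y_{c_2}$, and take the branch of $\ln Y$ that is real for real $S$. By (\ref{PL1}), $\ln Y-S$ has a bounded real part. After a conformal map to the disc it therefore belongs to the Hardy class $H^2$. Its imaginary part is then the Poisson integral of the boundary values $\arg Y(is)-s$, which are odd in $s$. We differentiate this integral in the imaginary direction, and use the Cauchy-Riemann equations and $\int_0^\infty s^2(S^2+s^2)^{-2}ds=\pi/(4S)$. For $S>0$ the result is
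\begin{equation}\label{deriv}
\frac{d\ln Y}{dS}=\frac{4S}{\pi}\int_0^\infty\frac{s\,\arg Y(is)}{(S^2+s^2)^2}\,ds .
\end{equation}
We shall show that $\arg Y(is)\geq0$. All arguments are continued from the value zero at $s=0$.

By (\ref{Y}), $\im Y$ has the sign of $\im X$, and
$$Y=e^{c_2}X\,\frac{1-e^{-2c_2}/X}{1-X}.$$
On the imaginary axis, the numerator and denominator of the last fraction have positive real parts by (\ref{X}). Thus $|\arg Y-\arg X|<\pi$, and the two arguments agree when $X$ is real. They therefore lie in the same interval between consecutive multiples of $\pi$, and it suffices to prove $\arg X\geq0$.

Consider the meromorphic function $\Theta(z)=e^{-2\kappa\beta}/R^*(ze^{-i\theta})$. By (\ref{R1}), $|\Theta|\leq1$ in the upper half plane and $|\Theta|=1$ on the real axis. By (\ref{R2}), its zeros in the upper half plane are $z_l=|z_l|e^{i\chi_l}$ with $0<\chi_l<\theta$. The factorization theorem for inner functions \cite{Garnett} gives
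\begin{equation}\label{inner}
\Theta(z)=\Theta(0)\,e^{i\gamma z}\prod_l\frac{1-z/z_l}{1-z/\bar z_l},\qquad\gamma\geq0,
\end{equation}
with locally uniform convergence in the closed half plane. At $E=re^{i\theta}$, which corresponds to $S=is$, we have
\begin{equation}
X=e^{-c_2}\,\frac{\Theta(r)}{\Theta(re^{2i\theta})}.
\end{equation}
The exponential in (\ref{inner}) contributes $\gamma r(1-\cos2\theta)\geq0$ to $\arg X$. With $\rho=r/|z_l|$, the $l$-th factor contributes $\Phi(0)-\Phi(2\theta)$, where
$$\Phi(\alpha)={\rm Arg}\left(1-\rho e^{i(\alpha-\chi_l)}\right)-{\rm Arg}\left(1-\rho e^{i(\alpha+\chi_l)}\right).$$
For $\alpha=0$ and $\alpha=2\theta$ these principal values are continuous in $\rho$, because $\alpha\pm\chi_l$ is not a multiple of $2\pi$. Differentiating ${\rm Arg}(1-\rho e^{iv})$ with respect to $v$ gives
\begin{equation}
\Phi(\alpha)=\frac12\int_{\alpha-\chi_l}^{\alpha+\chi_l}\left[\frac{1-\rho^2}{|1-\rho e^{iv}|^2}-1\right]dv .
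\end{equation}
For $\rho<1$ this holds for all $\alpha$. The integrand is even and periodic, and decreases on $[0,\pi]$, so $\Phi$ is largest at $\alpha=0$. For $\rho\geq1$ the formula still holds at $\alpha=2\theta$, since the interval of integration lies inside $(0,2\pi)$. It then gives $\Phi(2\theta)<0$, whereas $\Phi(0)=-2\,{\rm Arg}(1-\rho e^{i\chi_l})>0$.

Every contribution is therefore nonnegative, and $\arg Y(is)\geq0$. This argument cannot vanish identically, since (\ref{deriv}) would then make $Y$ constant. Hence $dY/dS>0$, and we conclude that {\it the exact transmission probability is a strictly decreasing function of the entropy,}
\begin{equation}\label{mono}
\frac{d\T}{dS}<0\qquad(S>0).
\end{equation}

\paragraph{The empty universe.}
We divide (\ref{main}) by $2\pi\kappa$ and let $\kappa\to0$. {\it For the empty universe with Laplacian ordering, and for every $n\geq3$ and $S\geq0$,}
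\begin{equation}\label{empty}
\boxed{\ \frac{1}{1+e^S}\ \leq\ \T_0\ \leq\ \frac{2(n-2)}{n-1}\,\frac{1}{1+e^S}\ }
\end{equation}
Both constants are optimal, because $\T_0=(n-2)/(n-1)$ at $S=0$ and $e^S\T_0\to1$ as $S\to\infty$. By (\ref{mono}), $\T_0$ is nonincreasing. It is real analytic for $S>0$ and not constant, so it is strictly decreasing.

Kemble's approximation is thus an exact lower bound. In four dimensions, where $S=3\pi/(G\Lambda)$, the true rate exceeds it by at most a factor $4/3$. In all dimensions (\ref{empty}) implies
\begin{equation}\label{bit}
\left|\,\ln\T_0+S\,\right|\leq\ln2 .
\end{equation}

\paragraph{Other orderings.}
Finally let $0<\nu<\mu/2$. For the empty universe this means $0<|p-1|<n-1$. Define
\begin{equation}
\delta_0=2\nu\beta=\frac{n-2}{n-1}\,\pi\nu<\frac\pi2,\qquad m=\min\left\{\sin\frac{\pi\nu}{2},\ \cos\delta_0\right\},\qquad h=-R .
\end{equation}
Equation (\ref{j}) becomes $j_\sigma=2\nu|B|^2\im(he^{-2i\nu\sigma})$. In the open sector $|\arg E|<\theta$ the inequality (\ref{I}) is strict. So $h$ has no zeros or poles there, and we may choose $\delta_0-\pi<\arg h<\delta_0$. The function
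\begin{equation}
\delta=\frac{\ln h-(\ln h)^*}{2i}
\end{equation}
is holomorphic in the sector, and
$$\re\delta=\tfrac12\left[\arg h(E)+\arg h(\bar E)\right]\in(\delta_0-\pi,\ \delta_0).$$
By (\ref{wr}), $\delta\neq0$. For real $E>0$ we have $0<\delta<\delta_0$ and ${\cal P}=\sin\delta$.

Consider the edges of the sector, away from the discrete set of zeros and poles of $h$ and $h^*$. For $\arg E=\theta$, equality in (\ref{I}) gives $\arg h=\delta_0$ modulo $\pi$. For $\arg E=-\theta$, (\ref{I}) and (\ref{II}) together give $\arg h\in[\nu\theta,\delta_0]$ modulo $\pi$. Since $\delta_0+\nu\theta=\pi\nu$, we have $\re\delta\in[\pi\nu/2,\delta_0]$ modulo $\pi/2$. Therefore
\begin{equation}\label{edge}
|\sin\delta|\geq|\sin\re\delta|\geq m\qquad(\re S=0).
\end{equation}
We apply the half-plane principle to
\begin{equation}
b=\frac{\sin(\delta/2)}{\sin(\delta_0-\delta/2)},\qquad F=\frac{m}{\sin\delta}.
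\end{equation}
Both functions extend continuously to the closed sector. Indeed $e^{2i\delta}=h/h^*$ is meromorphic and never equals $1$, and at its zeros and poles $\im\delta\to\pm\infty$, where $b$ and $F$ have finite limits. With $\delta=2\xi+2i\eta$,
$$|b|^2=\frac{\sin^2\xi+\sinh^2\eta}{\sin^2(\delta_0-\xi)+\sinh^2\eta}.$$
The denominator exceeds the numerator by $\sin\delta_0\,\sin(\delta_0-2\xi)\geq0$, so $|\sin\xi|\leq|b|\leq1$. Together with $\delta\neq0$ and (\ref{edge}), this gives (a) and (b) with $b_0=m/2$. Condition (c) follows from (\ref{asym}). Moreover
$$Fb=\frac{m}{2\cos(\delta/2)\sin(\delta_0-\delta/2)}$$
is bounded, because each trigonometric factor has modulus at least $\sin(\delta_0/2)$ in the strip that contains $\delta$. By (\ref{edge}), $|F|\leq1$ on the imaginary axis.

For real $S$, (\ref{PL2}) now gives $m/{\cal P}\leq e^S$. Also ${\cal P}\leq2\sin(\delta/2)\leq2b\sin\delta_0$, and $b\leq e^{-S}$ by (\ref{PL1}). Hence, {\it for every $n\geq3$, $0<\nu<\mu/2$ and $S\geq0$,}
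\begin{equation}\label{order}
\boxed{\ m\,e^{-S}\ \leq\ {\cal P}\ \leq\ 2\sin\delta_0\;e^{-S}\ }
\end{equation}
We do not claim that these two constants are optimal. For the model of \cite{DJ}, namely $p=k=0$, the result is
\begin{equation}
\sin\frac{\pi}{4(n-2)}\ \leq\ e^S{\cal P}\ \leq\ 2\sin\frac{\pi}{2(n-1)}.
\end{equation}
The two sides differ by less than a factor of four in any dimension. For $n=4$ they are $\sin(\pi/8)$ and $1$.

\section{Conclusion}

We have bounded the exact tunneling rate of a closed FRW universe from both sides by elementary functions of the de Sitter entropy, in every dimension $n\geq3$ and for every $\Lambda>0$. With Laplacian ordering the bounds are sharp for every scalar momentum. For the empty universe, (\ref{bit}) says that $-\ln\T_0$ equals the holographic entropy to within one bit. The link between tunneling and horizon area therefore requires neither four dimensions nor a large entropy. The rates $\T$ and $\T_0$ decrease strictly with $S$, so with the tunneling boundary condition a universe of small entropy is always favored, contrary to the conclusion of \cite{DJ}.

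The derivations used only $1<\mu\leq2$ and (\ref{SE}). They apply equally when $\Lambda$ is replaced by a fluid whose pressure is $\omega$ times its density, with $-1\leq\omega<-(n-3)/(n-1)$. In that case $\mu=(n-1)(1-\omega)/[2(n-2)]$, the ratio $(n-2)/(n-1)$ in the bounds is replaced by $1/\mu$, and $S$ stands for the barrier integral. All of these statements concern the minisuperspace equation. Whether similar bounds hold with inhomogeneous modes or a scalar potential remains open.

\begin{thebibliography}{99}
\bibitem{Vil} A. Vilenkin, Phys. Lett. B {\bf 117}, 25 (1982); Phys. Rev. D {\bf 30}, 509 (1984); Phys. Rev. D {\bf 37}, 888 (1988).
\bibitem{Linde} A. D. Linde, Lett. Nuovo Cim. {\bf 39}, 401 (1984); V. A. Rubakov, Phys. Lett. B {\bf 148}, 280 (1984).
\bibitem{GH} G. W. Gibbons and S. W. Hawking, Phys. Rev. D {\bf 15}, 2738 (1977); {\bf 15}, 2752 (1977).
\bibitem{JCM} S. Jalalzadeh, E. W. Oliveira Costa and P. V. Moniz, {\it de Sitter fractional quantum cosmology}, arXiv:2206.07818.
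\bibitem{DJ} F. Darabi and S. Jalalzadeh, {\it Cosmological quantum tunneling and holographic principle}, arXiv:1108.0682.
\bibitem{Kemble} E. C. Kemble, Phys. Rev. {\bf 48}, 549 (1935).
\bibitem{Wilt} D. L. Wiltshire, {\it Wave functions for arbitrary operator ordering in the de Sitter minisuperspace approximation}, arXiv:gr-qc/9905090.
\bibitem{Sal} L. Salasnich, {\it Gaussian fluctuations in the tunneling probability of a closed universe}, arXiv:2605.16150.
\bibitem{Jal} S. Jalalzadeh, {\it Conformal Casimir energy and the tunneling exponent of a closed universe}, arXiv:2612.15761.
\bibitem{Honda} M. Honda, H. Matsui, K. Numajiri, K. Okabayashi and T. Terada, {\it Dimensional (in)dependence of Lorentzian quantum cosmology}, arXiv:2609.33452.
\bibitem{HM} A. Hosoya and M. Morikawa, Phys. Rev. D {\bf 39}, 1123 (1989).
\bibitem{Camp} L. Campanelli, {\it Creation of universes from the third-quantized vacuum}, arXiv:2007.01732.
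\bibitem{BV} P. Boonserm and M. Visser, {\it Transmission probabilities and the Miller-Good transformation}, arXiv:0808.2516; see also arXiv:1301.7516.
\bibitem{HP} S. W. Hawking and D. N. Page, Nucl. Phys. B {\bf 264}, 185 (1986).
\bibitem{Olver} F. W. J. Olver, {\it Asymptotics and Special Functions} (Academic Press, 1974).
\bibitem{Sibuya} Y. Sibuya, {\it Global Theory of a Second Order Linear Ordinary Differential Equation with a Polynomial Coefficient} (North-Holland, 1975).
\bibitem{ODEIM} P. Dorey and R. Tateo, J. Phys. A {\bf 32}, L419 (1999); V. V. Bazhanov, S. L. Lukyanov and A. B. Zamolodchikov, J. Stat. Phys. {\bf 102}, 567 (2001); P. Dorey, C. Dunning and R. Tateo, {\it The ODE/IM correspondence}, arXiv:hep-th/0703066.
\bibitem{Garnett} J. B. Garnett, {\it Bounded Analytic Functions} (Academic Press, 1981), Chapters I--III.
\bibitem{Holo} G. 't Hooft, arXiv:gr-qc/9310026; L. Susskind, J. Math. Phys. {\bf 36}, 6377 (1995).
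\end{thebibliography}

\end{document}
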